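\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{{\partial\Omega}}

\title{A short proof of increasing stability in acoustic and elastic
inverse source problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the increasing stability estimates of Entekhabi and
Isakov for sources in the Helmholtz equation and the Lam\'e system, with
Dirichlet data on the boundary of an arbitrary $C^2$ domain. The argument stays
in the frequency domain and rests on Green's formula, a Rellich identity and the
three lines theorem. It also improves the logarithmic term, weakens the norm of
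the data, and lowers the regularity required of elastic sources.
\end{abstract}

\section{Introduction}

A source located in a bounded domain is not determined by the field that it
radiates at one wave number. It is determined by the boundary values of the
fields at all wave numbers in an interval $(0,K)$. For fixed $K$ the recovery is
only logarithmically stable, but it approaches Lipschitz stability as $K$ grows.
Entekhabi and Isakov \cite{EI} established this for acoustic and elastic waves
in a general domain, with only the pressure or the displacement as data. Our
purpose is to prove their two theorems by elementary means.

Throughout, $\Omega\subset\R^3$ is a bounded domain with $\bd\in C^2$ and outer
unit normal $\nu$. We write $\|\cdot\|_{(m)}$ for the norm of $H^m(\Omega)$,
where $H^{-1}(\Omega)$ is the dual of $H^1_0(\Omega)$, and $(\cdot,\cdot)$ for
the inner product of $L^2(\Omega)$. The norm and inner product of $L^2(\bd)$ are
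$\|\cdot\|_\bd$ and $\langle\cdot,\cdot\rangle$. Constants $C$ depend only on
$\Omega$ and, for elastic waves, on the parameters $\lambda,\mu,\rho$. As in
\cite{EI}, sources are real valued and are extended by zero outside $\Omega$.
They need not vanish on $\bd$.

In the acoustic problem $u(x,k)$ is the solution of
\begin{equation}\label{H}
(\Delta+k^2)u=-f_1-ikf_0\ \text{ in }\R^3,\qquad
\lim_{r=|x|\to\infty}r(\partial_ru-iku)=0,
\end{equation}
and the data are the values of $u$ on $\bd$ for $0<k<K$.

\begin{theorem}\label{thm1}
Let $l\in\{0,1\}$, $K>1$ and $\varepsilon,M>0$. Suppose that $u$ solves
\eqref{H} and that
\begin{equation}\label{hyp}
\|f_0\|_{(l+1)}+\|f_1\|_{(l)}\le M,\qquad
\int_0^K(1+\omega^2)^l\,\|u(\cdot,\omega)\|_\bd^2\,d\omega\le\varepsilon^2 .
\end{equation}
Put $E=\max\{0,\ln(M/\varepsilon)\}$ and $\Lambda=\max\{K,\,E/\ln(e+E/K)\}$.
Then
\begin{equation}\label{main}
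\|f_0\|_{(l)}^2+\|f_1\|_{(l-1)}^2\le
C\Big(\varepsilon^2+\frac{M^2}{\Lambda^2}\Big).
\end{equation}
In particular, if $\varepsilon\le1\le M$, then
\begin{equation}\label{EIform}
\|f_0\|_{(l)}^2+\|f_1\|_{(l-1)}^2\le
C\Big(\varepsilon^2+\frac{M^2}{1+K^{4/3}|\ln\varepsilon|^{1/2}}\Big).
\end{equation}
\end{theorem}

In the elastic problem the constants $\lambda,\mu,\rho$ satisfy $\mu>0$,
$\lambda+\mu>0$ and $\rho>0$. The displacement $\mathbf u(x,k)$ solves
\begin{equation}\label{Le}
(\mu\Delta+(\lambda+\mu)\nabla\dv+\rho k^2)\mathbf u
=-\mathbf f_1-ik\mathbf f_0\ \text{ in }\R^3 .
\end{equation}
Its pressure and shear parts obey the radiation condition in \eqref{H} with wave
numbers $k/c_p$ and $k/c_s$, where $c_p^2=(\lambda+2\mu)/\rho$ and
$c_s^2=\mu/\rho$.

\begin{theorem}\label{thm2}
Theorem \ref{thm1} holds for the radiating solution of \eqref{Le}, with
$\mathbf u,\mathbf f_0,\mathbf f_1$ in place of $u,f_0,f_1$.
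\end{theorem}

The cases $l=0,1$ of \eqref{EIform} contain the four estimates of
\cite[Theorems 1.1 and 1.2]{EI}. For $l=1$ the data norm in \cite{EI} is larger
than ours, since it includes tangential derivatives. For elastic waves the
a priori bound in \cite{EI} is on the $H^{l+2}$ norms of both $\mathbf f_0$ and
$\mathbf f_1$.

The normalization $\varepsilon\le1\le M$ is explicit in \cite[Theorem 1.1]{EI2}.
It is not written in the statements of \cite{EI}, where $\varepsilon$ and $M$
are the actual norms, but it cannot be dropped. Otherwise we could multiply the
source by $t$ in \eqref{EIform}, divide by $t^2$, and let $t\to0$ or
$t\to\infty$. Either limit gives $\|f_0\|_{(0)}\le C\varepsilon$ at fixed $K$.
This fails for $f_1=0$, $f_0=\chi(x)\cos Nx_1$ with
$0\ne\chi\in C_0^\infty(\Omega)$, because then $u$ and $\nabla u$ tend to zero
uniformly on $\bd\times(0,K)$ as $N\to\infty$. The bound \eqref{main} is
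invariant under scaling and needs no normalization.

Increasing stability for this problem goes back to Bao, Lin and Triki
\cite{BLT}. Cheng, Isakov and Lu \cite{CIL} treated general domains with Cauchy
data. They introduced the analytic continuation of the integrated data with
respect to the upper limit of integration, which we also use. Dirichlet data on
a sphere were considered in \cite{LY,BLZ}, in norms involving the exterior
Dirichlet-to-Neumann map. The proof in \cite{EI} passes to the time domain. It
combines Huygens' principle, sharp boundary regularity theorems for hyperbolic
equations and systems such as those of \cite{LLT}, decay of the boundary data at
high frequencies, and a harmonic measure estimate from \cite{CIL}. None of these
is used below.

We start instead from an observation of Eller and Valdivia \cite{EV}: by Green's
formula, the data at a Dirichlet eigenfrequency of $\Omega$ give the
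corresponding Fourier coefficient of the source. Stability estimates based on
this idea appear, for example, in \cite{LZZ,LKT}. There the coefficients are
bounded one at a time. With the integral norm in \eqref{hyp} this would lose a
power of $K$, since a unit interval contains many eigenfrequencies. We avoid the
loss by treating all eigenfrequencies in a unit interval together. The
inequality that allows this, Lemma \ref{window}, is due to Barnett and Hassell
\cite[Theorem 1.3]{BH}; see also Xu \cite{Xu}. We include its short proof, which
extends to the Lam\'e system. We pass from point values of the data to integrals
by a classical argument of Plancherel--P\'olya type. Continuation from an
interval to confocal ellipses is also classical, going back to Bernstein; see
\cite{IN} for a related use of Chebyshev extrapolation. Our contribution is the
combination of these tools.

Section \ref{acoustic} proves Theorem \ref{thm1}. Section \ref{elastic} verifies
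that the few properties of the Laplacian used there also hold for the Lam\'e
operator. Apart from textbook calculus and spectral theory, we quote only the
fundamental solutions, $H^2$ regularity for the Dirichlet problem, and the three
lines theorem.

\section{Increasing stability for acoustic waves}\label{acoustic}

We assume \eqref{hyp} and abbreviate $u(\cdot,k)$ to $u(k)$. The solution of
\eqref{H} belongs to $H^2(\Omega)$ and is given by
\begin{equation}\label{rep}
u(x,k)=\int_\Omega\frac{e^{ik|x-y|}}{4\pi|x-y|}\,(f_1(y)+ikf_0(y))\,dy .
\end{equation}
We use this formula to define $u$ for all complex $k$. Let $T=\diam\Omega$. For
$x\in\bd$ the function $u(x,\cdot)$ is entire. Since the sources are real and
$|x-y|^{-1}$ is locally square integrable,
\begin{equation}\label{growth}
u(x,-\omega)=\overline{u(x,\omega)}\quad(\omega\in\R),\qquad
|u(x,k)|\le CM(1+|k|)e^{T|\operatorname{Im}k|}\quad(k\in\mathbb C).
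\end{equation}
Fix a Schwartz function $h$ with $\int h(\sigma)e^{-i\sigma t}d\sigma=1$ for $t$
in a neighborhood of $[0,T]$. For such $t$, convolution with $h$ leaves
$k\mapsto e^{ikt}$ unchanged, and hence also its $t$-derivative
$k\mapsto ike^{ikt}$. So \eqref{rep} gives
\begin{equation}\label{conv}
u(x,k)=\int_\R h(k-\omega)\,u(x,\omega)\,d\omega\qquad(x\in\bd,\ k\in\R).
\end{equation}

Following \cite{CIL}, we introduce the entire function
\[
I(k)=\int_0^k(1+\omega^2)^l\int_\bd u(x,\omega)\,u(x,-\omega)\,
d\Gamma(x)\,d\omega .
\]
For real $\omega$ the inner integral equals $\|u(\omega)\|_\bd^2$ and is even in
$\omega$. By \eqref{hyp} and \eqref{growth}, with $a=2T+1$,
\begin{equation}\label{Ibound}
|I|\le\varepsilon^2\ \text{ on }[-K,K],\qquad
|I(z)|\le CM^2e^{a|z|}\ \text{ on }\mathbb C .
\end{equation}
The first lemma shows that $I$ remains small up to a fixed fraction of
$\Lambda$.

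\begin{lemma}\label{continuation}
If $k=\max\{K,\Lambda/(6a)\}$, then $I(k)\le\varepsilon^2+CM^2k^{-2}$.
\end{lemma}

\begin{proof}
For $k=K$ this is contained in \eqref{Ibound}. Let $k>K$. Then $E>0$ and
$k=E/(6aq)$, where $q=\ln(e+E/K)\ge1$. Write $k=K\cosh b$ with $b>0$. Since
$k\le E$, we have $b+1\le\ln(2eE/K)\le3q$.

Consider $M^{-2}I(K\cos\zeta)$ in the strip
$0\le\operatorname{Im}\zeta\le b+1$. On the real axis its modulus is at most
$e^{-2E}$. In the whole strip it is at most $Ce^{3ak}$, because
$|K\cos\zeta|\le K\cosh(b+1)\le3k$. The three lines theorem at $\zeta=ib$ gives
\[
M^{-2}I(k)\le C\exp\Big(3ak-\frac{2E}{b+1}\Big)
\le C\exp\Big(3ak-\frac{2E}{3q}\Big)=Ce^{-ak}\le Ck^{-2}.\qedhere
\]
\end{proof}

Let $\varphi_j\in H^2(\Omega)\cap H^1_0(\Omega)$ be a real orthonormal basis of
$L^2(\Omega)$ with $-\Delta\varphi_j=\omega_j^2\varphi_j$ and $\omega_j>0$. The
spectral theorem and $H^2$ regularity give
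\begin{equation}\label{norms}
C^{-1}\|v\|_{(m)}^2\le\sum_j\omega_j^{2m}(v,\varphi_j)^2\le C\|v\|_{(m)}^2 .
\end{equation}
This holds for all real $v\in L^2(\Omega)$ if $m=-1,0$, and for finite real
combinations of the $\varphi_j$ if $m=1,2$. Put
$\psi_j=\omega_j^{-1}\partial_\nu\varphi_j$. Multiplying \eqref{H} at
$k=\omega_j$ by $\varphi_j$ and using Green's formula, we obtain
\begin{equation}\label{green}
(f_1,\varphi_j)+i\omega_j(f_0,\varphi_j)
=\omega_j\langle u(\omega_j),\psi_j\rangle .
\end{equation}

To sum these identities we need a Bessel inequality for the $\psi_j$. Let
$J_n=\{j:n\le\omega_j<n+1\}$ for $n=0,1,\dots$. Let $d$ be the distance to
$\bd$, and fix a $C^1$ vector field $X$ on $\overline\Omega$ that equals
$-\nabla d$ near $\bd$. Thus $X=\nu$ on $\bd$.

\begin{lemma}\label{window}
For all $n$ and all $g\in L^2(\bd)$,
$\ \sum_{j\in J_n}|\langle g,\psi_j\rangle|^2\le C\|g\|_\bd^2$.
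\end{lemma}

\begin{proof}
By duality it suffices to show that $\|\sum_{j\in J_n}c_j\psi_j\|_\bd\le C$ for
real $c_j$ with $\sum c_j^2=1$. This sum is $\partial_\nu v$, where
$v=\sum_{j\in J_n}c_j\omega_j^{-1}\varphi_j$. Since
$0\le\omega_j^2-n^2\le2\omega_j$ for $j\in J_n$,
\begin{equation}\label{quasi}
\|v\|_{(1)}\le C,\qquad n\|v\|_{(0)}\le1,\qquad
\|(\Delta+n^2)v\|_{(0)}\le2 .
\end{equation}
Let $w=X\cdot\nabla v$, so that $\|w\|_{(0)}\le C$. Rellich's identity reads
\begin{equation}\label{rellich}
\dv\big(2w\nabla v-|\nabla v|^2X\big)=2w\,\Delta v+O(|\nabla v|^2),
\end{equation}
where the last term involves only first derivatives of $X$ and $v$. On $\bd$ we
have $\nabla v=(\partial_\nu v)\nu$, so the flux is $|\partial_\nu v|^2$. Also
$2(v,w)=-\int_\Omega v^2\dv X$. Hence, by \eqref{quasi},
\[
\|\partial_\nu v\|_\bd^2\le2(\Delta v,w)+C
=2\big((\Delta+n^2)v,w\big)+n^2\int_\Omega v^2\dv X+C\le C.\qedhere
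\]
\end{proof}

The next lemma is the main step. It bounds the low modes of the source by $I(k)$
with a constant independent of $k$.

\begin{lemma}\label{low}
For every $k\ge1$,
\[
S:=\sum_{\omega_j\le k/2}
\big(\omega_j^{2l}(f_0,\varphi_j)^2+\omega_j^{2l-2}(f_1,\varphi_j)^2\big)
\le C\big(I(k)+M^2k^{-2}\big).
\]
\end{lemma}

\begin{proof}
Since the sources are real, \eqref{green} shows that the $j$-th term of $S$
equals $\omega_j^{2l}|\langle u(\omega_j),\psi_j\rangle|^2$. For $j\in J_n$ and
$\omega\in\R$ we have
\[
|h(\omega_j-\omega)|\le C(1+|n-\omega|)^{-10},\qquad
\omega_j\le(1+|\omega|)(1+|n-\omega|).
\]
So \eqref{conv} and the Cauchy--Schwarz inequality give
\[
\omega_j^{2l}|\langle u(\omega_j),\psi_j\rangle|^2\le
C\int_\R\frac{(1+\omega^2)^l}{(1+|n-\omega|)^{8}}\,
|\langle u(\omega),\psi_j\rangle|^2\,d\omega .
\]
We sum over $j\in J_n$ by Lemma \ref{window}, and then over $n$, to get
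\[
S\le C\int_\R W(\omega)(1+\omega^2)^l\|u(\omega)\|_\bd^2\,d\omega,\qquad
W(\omega)=\sum_{0\le n\le k/2}(1+|n-\omega|)^{-8}.
\]
Since $W\le C$, the interval $|\omega|\le k$ contributes at most $CI(k)$. For
$|\omega|>k$ we have $|n-\omega|\ge|\omega|/2$ in each term, so
$W(\omega)\le C|\omega|^{-7}$. By \eqref{growth} the integrand there is at most
$CM^2|\omega|^{-3}$, which contributes $CM^2k^{-2}$.
\end{proof}

It remains to control the high modes. For sources supported inside $\Omega$ the
following lemma is immediate from the spectral theorem. The proof below needs no
boundary conditions.

\begin{lemma}\label{high}
For $m\in\{-1,0,1\}$, $\kappa>0$ and real $f\in H^{m+1}(\Omega)$,
\[
\|f\|_{(m)}^2\le C\sum_{\omega_j\le\kappa}\omega_j^{2m}(f,\varphi_j)^2
+C\kappa^{-2}\|f\|_{(m+1)}^2 .
\]
\end{lemma}

\begin{proof}
Let $p=\sum_{\omega_j\le\kappa}(f,\varphi_j)\varphi_j$ and $g=f-p$. By
\eqref{norms}, $\|g\|_{(-1)}\le C\kappa^{-1}\|g\|_{(0)}$. The standard
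interpolation inequalities
\begin{equation}\label{interp}
\|g\|_{(0)}^2\le C\|g\|_{(-1)}\|g\|_{(1)},\qquad
\|g\|_{(1)}^2\le C\|g\|_{(0)}\|g\|_{(2)}
\end{equation}
then give $\|g\|_{(m)}\le C\kappa^{-1}\|g\|_{(m+1)}$ successively for $m=0$ and
$m=1$. By \eqref{norms} again,
$\|g\|_{(m+1)}\le\|f\|_{(m+1)}+C\kappa\|p\|_{(m)}$. Thus
$\|f\|_{(m)}\le C\|p\|_{(m)}+C\kappa^{-1}\|f\|_{(m+1)}$, as claimed.

For completeness we recall the proof of \eqref{interp}. The divergence theorem
for $g^2X$ on $\{d>t\}$ gives $\int_{d=t}g^2\le C\|g\|_{(0)}\|g\|_{(1)}$ for
small $t$. With $\eta=\min\{1,d/\tau\}$ and $\tau$ small, we have
$\eta g\in H^1_0(\Omega)$ and
\[
\|g\|_{(0)}^2\le(g,\eta g)+\int_{d<\tau}g^2
\le C\|g\|_{(-1)}\big(\|g\|_{(1)}+\tau^{-1}\|g\|_{(0)}\big)
+C\tau\|g\|_{(0)}\|g\|_{(1)} .
\]
Taking $\tau$ to be a small fixed multiple of $\|g\|_{(0)}/\|g\|_{(1)}$ gives
the first inequality. Applying it to the first derivatives of $g$ gives the
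second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $k$ as in Lemma \ref{continuation}. Apply Lemma \ref{high} with
$\kappa=k/2$ to $f_0$ with $m=l$, and to $f_1$ with $m=l-1$. By Lemmas \ref{low}
and \ref{continuation},
\[
\|f_0\|_{(l)}^2+\|f_1\|_{(l-1)}^2\le C(S+M^2k^{-2})
\le C(I(k)+M^2k^{-2})\le C(\varepsilon^2+M^2k^{-2}).
\]
Since $k\ge\Lambda/(6a)$, this proves \eqref{main}.

For $t\ge1$ we have $\ln(e+t)\le2t^{3/4}$, and therefore
$\max\{1,t/\ln(e+t)\}\ge t^{1/4}/2$ for all $t\ge0$. With $t=E/K$ this reads
$4\Lambda^2\ge K^{3/2}E^{1/2}$. If $\varepsilon\le1\le M$, then
$E\ge|\ln\varepsilon|$. Hence $1+K^{4/3}|\ln\varepsilon|^{1/2}\le5\Lambda^2$,
and \eqref{EIform} follows.
\end{proof}

\section{Increasing stability for elastic waves}\label{elastic}

The equation entered Section \ref{acoustic} only through \eqref{growth},
\eqref{conv}, \eqref{norms}, \eqref{green} and Lemma \ref{window}. We now
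establish their elastic versions. Put
\[
\beta=c_p^2-c_s^2>0,\qquad L=c_s^2\Delta+\beta\nabla\dv,
\]
so that \eqref{Le} becomes
$(L+k^2)\mathbf u=-\rho^{-1}(\mathbf f_1+ik\mathbf f_0)$. The radiating solution
belongs to $H^2(\Omega)$ and is given by the classical formula
\[
\mathbf u(x,k)=\rho^{-1}\int_\Omega\Phi(x-y;k)
(\mathbf f_1(y)+ik\mathbf f_0(y))\,dy,\qquad
4\pi\Phi(x;k)=\frac{e^{ikr/c_s}}{c_s^2r}\,\mathbf I
+\frac1{k^2}\nabla^2\,\frac{e^{ikr/c_s}-e^{ikr/c_p}}{r}.
\]
Here $r=|x|$, $\mathbf I$ is the identity matrix and $\nabla^2$ is the Hessian.
Let $\Pi=xx^{\top}/r^2$. The identities
\[
\nabla^2\frac{e^{i\kappa r}}{r}
=e^{i\kappa r}\Big(\frac{1-i\kappa r}{r^3}(3\Pi-\mathbf I)
-\frac{\kappa^2}{r}\Pi\Big),\qquad
\frac{d}{dt}\big((1-ikt)e^{ikt}\big)=k^2te^{ikt}
\]
put $\Phi$ in Stokes' form (see \cite[Chapter 4]{AR}):
\[
4\pi\Phi(x;k)=\frac{\mathbf I-\Pi}{c_s^2r}\,e^{ikr/c_s}
+\frac{\Pi}{c_p^2r}\,e^{ikr/c_p}
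+\frac{3\Pi-\mathbf I}{r^3}\int_{r/c_p}^{r/c_s}te^{ikt}\,dt .
\]
Let $T=c_s^{-1}\diam\Omega$. For $x,y\in\overline\Omega$, the matrix
$\Phi(x-y;k)$ is thus the integral of $e^{ikt}$ against a real matrix measure on
$0\le t\le T$ of total variation at most $C/|x-y|$. Consequently
$\mathbf u(x,\cdot)$ is entire, and \eqref{growth} and \eqref{conv} hold for
$\mathbf u$ exactly as before.

The Dirichlet form
$c_s^2\|\nabla\mathbf v\|_{(0)}^2+\beta\|\dv\mathbf v\|_{(0)}^2$ of $-L$ is
equivalent to $\|\mathbf v\|_{(1)}^2$ on $H^1_0(\Omega)^3$. Since $L$ is
strongly elliptic and $\bd\in C^2$, every $\mathbf v\in H_0^1(\Omega)^3$ with
$L\mathbf v\in L^2(\Omega)^3$ satisfies
$\|\mathbf v\|_{(2)}\le C\|L\mathbf v\|_{(0)}$; see \cite[Theorem 4.18]{McL}. So
there is a real orthonormal basis of Dirichlet eigenfunctions,
$-L\boldsymbol\varphi_j=\omega_j^2\boldsymbol\varphi_j$, for which \eqref{norms}
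holds. Define $J_n$ as before, and set
\[
B\mathbf v=c_s^2\partial_\nu\mathbf v+\beta(\dv\mathbf v)\nu,\qquad
\boldsymbol\psi_j=\omega_j^{-1}B\boldsymbol\varphi_j .
\]
Green's formula gives \eqref{green} with an extra factor $\rho$:
\[
(\mathbf f_1,\boldsymbol\varphi_j)+i\omega_j(\mathbf f_0,\boldsymbol\varphi_j)
=\rho\,\omega_j\langle\mathbf u(\omega_j),\boldsymbol\psi_j\rangle .
\]

\begin{lemma}\label{windowe}
For all $n$ and all $\mathbf g\in L^2(\bd)^3$,
$\ \sum_{j\in J_n}|\langle\mathbf g,\boldsymbol\psi_j\rangle|^2
\le C\|\mathbf g\|_\bd^2$.
\end{lemma}

\begin{proof}
As in Lemma \ref{window}, we must show that $\|B\mathbf v\|_\bd\le C$ for
$\mathbf v=\sum_{j\in J_n}c_j\omega_j^{-1}\boldsymbol\varphi_j$ with real $c_j$
and $\sum c_j^2=1$. The bounds \eqref{quasi} hold with $L$ in place of $\Delta$.
Let $\mathbf w=(X\cdot\nabla)\mathbf v$ and $\theta=\dv\mathbf v$. Since
$\dv\mathbf w=X\cdot\nabla\theta+O(|\nabla\mathbf v|)$,
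\[
\dv\big(2\theta\,\mathbf w-\theta^2X\big)
=2\,\mathbf w\cdot\nabla\theta+O(|\nabla\mathbf v|^2).
\]
On $\bd$ we have $\mathbf w\cdot\nu=\partial_\nu\mathbf v\cdot\nu=\theta$, so
the flux is $\theta^2$. Add $\beta$ times this identity to $c_s^2$ times the sum
of \eqref{rellich} over the components of $\mathbf v$, and integrate. This gives
\[
c_s^2\|\partial_\nu\mathbf v\|_\bd^2+\beta\|\theta\|_\bd^2
\le2(L\mathbf v,\mathbf w)+C
=2\big((L+n^2)\mathbf v,\mathbf w\big)
+n^2\int_\Omega|\mathbf v|^2\dv X+C\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $I(k)$ with the bilinear product
$\mathbf u(x,\omega)\cdot\mathbf u(x,-\omega)$. We have verified \eqref{growth},
\eqref{conv}, \eqref{norms} and \eqref{green}, and Lemma \ref{windowe} replaces
Lemma \ref{window}. The proofs of Lemmas \ref{continuation}, \ref{low} and
\ref{high}, and of Theorem \ref{thm1}, now apply without change.
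\end{proof}

\section{Conclusion}

The proof separates two effects. Lemmas \ref{low} and \ref{high} show that data
up to wave number $k$ determine the source with a Lipschitz constant independent
of $k$, up to an error of order $M/k$. Lemma \ref{continuation} shows that
accurate data on $(0,K)$ allow $k$ to be taken of order $\Lambda$. The
high-frequency cutoff is made on the source, so no decay of the boundary data is
needed. For this reason the elastic problem requires no more regularity than the
acoustic one.

The argument does use that the fundamental solution is a superposition of
exponentials $e^{ikt}$ over a bounded range of $t$. This fails in the plane and,
in general, for variable coefficients, where substitutes for \eqref{conv} and
\eqref{Ibound} would be required. Formula \eqref{green} also needs data on the
whole boundary. We have not addressed these extensions.

\end{document}
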